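\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bma}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Vector NLS on the half-line:\\[1mm] classification of integrable boundaries\\[2mm] and inverse scattering for all $L^2$ data}
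\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the focusing and defocusing vector nonlinear Schr\"odinger equation on the half-line. We first determine all phase-invariant boundary conditions on the field and its first derivative, linear or not, that admit a local conservation law of order higher than the energy. They are exactly the mixed Robin/Dirichlet conditions with a single Robin parameter. For each of them, and for every initial datum in $L^2$, we then reconstruct the solution from the Weyl function of the datum through a uniquely solvable linear problem. No weighted decay, smoothness or spectral assumption is needed, which appears to be new even for one component. For data of finite energy the linear problem is a classical Riemann-Hilbert problem with a bounded jump. We also compute the polarization of a soliton reflected by such a boundary.
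\end{abstract}
PACS numbers: 02.30.Ik, 02.30.Zz.\\
AMS classification: 35Q55, 37K10, 37K15, 35Q15.

\section{Introduction}

The subject of this paper is the vector nonlinear Schr\"odinger equation (VNLS) of Manakov \cite{Man} in the presence of a boundary. For one component, the Robin condition is known to be integrable \cite{Skl}, and it can be treated by B\"acklund transformations and mirror images \cite{BT,BH} or by the method of Fokas \cite{Fok}. Caudrelier and Zhang \cite{CZ} extended the mirror image method to $n$ components, for the Robin and the mixed Neumann/Dirichlet conditions. Their main result, Proposition 3.2 of \cite{CZ}, reconstructs the field from symmetric scattering data. It is derived for exponentially decaying fields with finitely many simple eigenvalues and no spectral singularities. It involves coupled equations for the norming constants, and the boundary condition is verified only in the Neumann/Dirichlet case. The appendix of \cite{CZ} suggests, without proof, that no other self-adjoint condition is integrable.

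Multi-soliton solutions were later constructed in \cite{CZ2,ZZ}, and the Fokas method was applied to two components in \cite{GLZ}. Boundary conditions compatible with higher symmetries were studied in \cite{HS}, and conditions containing time derivatives in \cite{Xia}. The list in \cite{CZ} is in fact incomplete: Doikou, Fioravanti and Ravanini \cite{DFR} had obtained mixed Robin/Dirichlet conditions from the reflection equation. The sharpest analytic results known to us concern the scalar equation \cite{DP,IS,LL}. In particular, Lee and Lenells represent the solution for data in the weighted space $H^{1,1}$. They assume generic data in the focusing case, and solvability of the Riemann-Hilbert problem in the defocusing case with an attractive boundary (Theorem 1 in the arXiv version of \cite{LL}).

Our goal is to remove the restrictions on both the boundary condition and the datum. We prove that the conditions of \cite{DFR} are the only integrable ones among all phase-invariant first order conditions (Proposition \ref{classification}). For all of them, both signs of the nonlinearity and all data in $L^2$, we prove a reconstruction formula (Proposition \ref{main}). The reconstructed field is shown to be the solution of the initial-boundary value problem, so the boundary condition needs no separate check.

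Several ideas are borrowed. Eigenvalues and spectral singularities were hidden inside a disc by Zhou \cite{Zhou} and by Bilman and Miller \cite{BM}, who use an entire solution of the Lax pair there. We replace the disc by an infinite strip, which is what allows us to drop decay. Weyl functions on shifted half-planes are used systematically in \cite{SSR}. Contours approaching the real axis, as in Section \ref{energy}, are used in \cite{KWXZ} for the scalar equation on the line with data in $W^{5,\infty}$.

Section \ref{bulk} collects the facts that do not involve the boundary. Section \ref{half} contains the classification and the reconstruction. Section \ref{solitons} is devoted to solitons and Section \ref{conclusions} to concluding remarks. Well-posedness is recalled in the Appendix.

The problem we solve is the following, for $R(x,t)\in\CC^n$ and $\lambda=\pm1$:
\begin{gather}
iR_t+R_{xx}-2\lambda|R|^2R=0\,,\quad x>0\,,\ t\in\RR\,,\qquad R(\cdot,0)=R_0\,,\label{vnls}\\
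\Pi^\perp R(0,t)=0\,,\qquad \Pi\,\big(R_x(0,t)-2\alpha R(0,t)\big)=0\,.\label{bc}
\end{gather}
Here $\alpha\in\RR$, $\Pi$ is an orthogonal projector of $\CC^n$ and $\Pi^\perp=I_n-\Pi$. The two classes of \cite{CZ} are $\Pi=I_n$ and $\alpha=0$. For $R_0\in L^2(\RR_+)$, ``the solution'' is the global solution of the Duhamel equation described in the Appendix. It conserves $\|R\|_2$ and depends continuously on $R_0$. We call it \emph{regular} if it lies in $C(\RR,H^2)\cap C^1(\RR,L^2)$. This holds when $R_0\in H^2$ satisfies \eqref{bc}, and then \eqref{bc} holds at all times.

\section{Vector NLS away from the boundary}\label{bulk}

\subsection{Lax pair}

We write matrices in blocks of sizes $n$ and $1$, and $|\cdot|$ is the operator norm. Let
\[
\Sigma_3=\bma I_n&0\\0&-1\ema,\qquad Q=\bma0&R\\ \lambda R^\dagger&0\ema,\qquad \phi=kx+2k^2t\,.
\]
Equation \eqref{vnls} is the zero curvature condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where $U=-ik\Sigma_3+Q$ and
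\be\label{V}
V=\bma-2ik^2I_n-i\lambda RR^\dagger&v\\ \lambda w&2ik^2+i\lambda|R|^2\ema,\qquad
\begin{aligned}v&=2kR+iR_x\,,\\ w&=2kR^\dagger-iR_x^\dagger\,.\end{aligned}
\ee
Note that $\operatorname{tr}U=-i(n-1)k$ and $\operatorname{tr}V=-2i(n-1)k^2$.

\subsection{Direct scattering problem}

Let $\cH$ be the intersection of the Hardy spaces $\cH^2$ and $\cH^\infty$ of the half-plane $\im k>\kappa>0$.

\begin{lemma}\label{volterra}
Let $q_1,q_2$ be matrix functions on $(x_0,\infty)$ with $L^2$ norms at most $\nu$, where $4\nu^2\le\kappa$. Let $f_0-I$ and $g_0$ belong to $\cH$, with $f_0=I$ and $g_0=0$ if $x_0=-\infty$. Then
\[
f(x)=f_0+\int_{x_0}^xq_1g\,dy\,,\qquad g(x)=e^{2ik(x-x_0)}g_0+\int_{x_0}^xe^{2ik(x-y)}q_2f\,dy
\]
has a unique solution with $f$ bounded in $x$. The functions $f(x)-I$ and $g(x)$ are bounded in $\cH$, uniformly in $x$, and depend continuously on $q_1,q_2\in L^2$ and on $f_0,g_0$. If $f_0=I$ and $g_0=0$, then $|f-I|\le 4\nu^2/(7\im k)\le1/7$ and $|g|\le2/7$.
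\end{lemma}
\prf Eliminating $g$ gives
\[
f=f_0+\Big(\int_{x_0}^xe^{2ik(y-x_0)}q_1\,dy\Big)g_0+Tf\,,\qquad Tf(x)=\int_{x_0}^x\!\int_{x_0}^ye^{2ik(y-s)}q_1(y)q_2(s)f(s)\,ds\,dy\,.
\]
For fixed $k$, Young's inequality bounds the norm of $T$ on $L^\infty$ by $\nu^2/(2\im k)\le1/8$. The bound $1/8$ also holds on bounded $\cH$-valued functions, because multiplication by $e^{2iks}$ has norm at most $e^{-2\kappa s}$ on $\cH$ for $s\ge0$. Moreover $TI(x)=\int_0^\infty e^{2iks}F_x(s)\,ds$ with $|F_x|\le\nu^2$, and this is bounded in $\cH$ by Plancherel's theorem. The Neumann series gives the claims on $f-I$. For $g$, write $f=I+(f-I)$ and use Plancherel's theorem and the Cauchy-Schwarz inequality. The latter gives $|g|\le\nu\|f\|_\infty/(2\sqrt\kappa)$ when $g_0=0$.
\finprf

For $R\in L^2(\RR_+)$ we define a column $N$ for $\im k>0$, and a block of $n$ columns $\overline N$ for $\im k<0$, by their upper and lower parts:
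\begin{align}
N_1&=-\int_x^\infty e^{2ik(y-x)}RN_2\,dy\,,&N_2&=1-\lambda\int_x^\infty R^\dagger N_1\,dy\,,\label{N}\\
\overline N_1&=I_n-\int_x^\infty R\overline N_2\,dy\,,&\overline N_2&=-\lambda\int_x^\infty e^{-2ik(y-x)}R^\dagger\overline N_1\,dy\,.\nonumber
\end{align}
Then $e^{ikx}N$ and $e^{-ikx}\overline N$ solve $\Psi_x=U\Psi$. Lemma \ref{volterra} applies after reversing $x$, and also $k$ for $\overline N$. These functions exist and are analytic for all non-real $k$ in their half-planes: solve on a tail where $R$ has small norm, and continue by the differential equation.

The \emph{Weyl function} is $m(k)=N_1(0,k)/N_2(0,k)\in\CC^n$. By the lemma, $|m(k)|\le1/3$ for $\im k>4\|R\|_2^2$. With $W=\operatorname{diag}(-\lambda I_n,1)$ we have $U(k^*)^\dagger W=-WU(k)$. Hence the $W$-product of the two decaying solutions at $k^*$ and $k$ is constant in $x$, and so it vanishes. This says that
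\be\label{mbar}
\overline N_2(0,k)\overline N_1(0,k)^{-1}=\lambda\,m(k^*)^\dagger\,.
\ee

\begin{lemma}\label{time}
For a regular solution and $|\im k|>4\|R_0\|_2^2$, the functions $e^{i\phi}N$ and $e^{-i\phi}\overline N$ also solve $\Psi_t=V\Psi$.
\end{lemma}
\prf By the Neumann series, $N$ is $C^1$ in $t$. Differentiating \eqref{N} shows that $N_t\to0$ as $x\to\infty$. By the zero curvature condition, $\chi=(\partial_t-V)(e^{i\phi}N)$ solves $\chi_x=U\chi$. Since $R,R_x\to0$ at infinity, $e^{-i\phi}\chi=N_t+(2ik^2-V)N\to0$. So $e^{-i\phi}\chi$ is a bounded solution of the homogeneous version of \eqref{N}, and it vanishes. The same argument applies to $\overline N$.
\finprf

\subsection{Local conservation laws}

A \emph{local conservation law} is an identity $\partial_t\rho=\partial_xj$ that follows from \eqref{vnls}, where $\rho$ and $j$ are polynomials without constant term in $R$, $R^\dagger$ and their $x$-derivatives. Using \eqref{vnls} to eliminate second derivatives in $x$, we always write the flux $j$ in terms of
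\[
Y=(R,P)\,,\qquad P=R_x\,,
\]
and of the $t$-derivatives of $Y$.

Put $z=2k$ and $\Omega=i\partial_t$. The Riccati equations of the Lax pair, for $\mu=i\Psi_1/\Psi_2$, are
\begin{align}
(z-i\partial_x)\mu&=R+\lambda(R^\dagger\mu)\mu\,,\label{ricx}\\
(z^2-\Omega)\mu&=v-\lambda(RR^\dagger+|R|^2)\mu+\lambda(w\mu)\mu\,.\label{rict}
\end{align}
Each has a unique formal solution $\mu=R/z+O(z^{-2})$. The two solutions agree: by zero curvature, the defect in \eqref{rict} of the solution of \eqref{ricx} solves the linearization of \eqref{ricx}, which has no nonzero formal solution. Cross-differentiating $\ln\Psi_2$ gives the usual laws $\partial_t\rho_s=\partial_xj_s$, where
\[
R^\dagger\mu=\sum_{s\ge0}\rho_sz^{-s-1}\,,\qquad j(z):=w\mu-|R|^2=\sum_{s\ge0}j_sz^{-s-1}\,.
\]
The quadratic part of $\rho_s$ is $R^\dagger(i\partial_x)^sR$. Thus $s=0,1,2$ give mass, momentum and energy.

Let $\langle\cdot\rangle$ be the mean over a period in $t$. Iterating \eqref{rict}, we find the parts of degree two and four of $j(z)$. With $\mu_1=(z^2-\Omega)^{-1}v$ and $\tilde w=(z^2+\Omega)^{-1}w$,
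\be\label{j24}
j^{(2)}=w\mu_1-|R|^2\,,\qquad
\langle j^{(4)}\rangle=\lambda\big\langle(\tilde w\mu_1)(w\mu_1)-|R|^2\tilde w\mu_1-(\tilde wR)(R^\dagger\mu_1)\big\rangle\,.
\ee
Introduce the Hermitian form $h(Y,Y')=i(R^\dagger P'-P^\dagger R')$, which has signature $(n,n)$. Then
\be\label{top}
j^{(2)}_{2\ell}=h(Y,\Omega^\ell Y)\,,\qquad j^{(2)}_{2\ell+1}=R^\dagger\Omega^{\ell+1}R+P^\dagger\Omega^\ell P\,.
\ee
Give $R$, $\partial_x$, $\partial_t$ the weights $1,1,2$. Then $j_s$ has weight $s+3$, and its terms not shown in \eqref{top} have degree at least four. So in $j_{2\ell}$ these terms contain at most $\ell-1$ time derivatives. In $j_{2\ell+1}$ they contain at most $\ell$, and exactly $\ell$ only if $P$ does not appear.

The next lemma says that the familiar laws are the only ones. Its proof is a resonance argument in the manner of \cite{ZSch}.

\begin{lemma}\label{laws}
Every local conservation law has the form
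\[
\rho=R^\dagger AR+\sum_{s\ge1}c_s\rho_s+\partial_xb\,,\qquad j=i(R^\dagger AP-P^\dagger AR)+\sum_{s\ge1}c_sj_s+\partial_tb\,,
\]
with a constant matrix $A$, finitely many constants $c_s$ and a polynomial $b$.
\end{lemma}
\prf By scale invariance we may assume that $\rho$ has a fixed weight. Consider $E=\int_\RR\rho\,dx$ on test functions. If $E=0$, then $\rho$ is a total derivative. Otherwise the nonzero part of $E$ of lowest degree $d$ is conserved by the linear equation. In Fourier variables it is given by polynomial symbols on hyperplanes $\sum_{a=1}^d\epsilon_ak_a=0$, $\epsilon_a=\pm1$. Conservation means that the product of each symbol with $\sum\epsilon_ak_a^2$ vanishes there. This quadratic form vanishes on the hyperplane only if $d=1$, or if $d=2$ and $\epsilon_1=-\epsilon_2$. If $d=1$ the weight is one, so $\rho$ is linear in $R,R^\dagger$, and the cubic term of \eqref{vnls} prevents its conservation. Hence the lowest part is $\int R^\dagger A(i\partial_x)^sR$. If $s=0$ we are done.

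If $s\ge1$, evaluate the quartic part of the $x$-mean of $\partial_t\rho$ on $R=ue^{-ix}+u'$, with $u,u'\in\CC^n$. The linear flow only translates this function, so the quartic part of $\rho$ does not contribute. The cubic term changes the coefficient of $e^{-ix}$ at the rate $-2i\lambda[(|u|^2+|u'|^2)u+(u'^\dagger u)u']$. It therefore changes $u^\dagger Au$ at the rate $-2i\lambda\,u^\dagger[A,u'u'^\dagger]u$. This must vanish for all $u,u'$, so $A=cI_n$. The density $\rho-c\rho_s$ then has no linear or quadratic part modulo total derivatives. By the first paragraph it is a total derivative.
\finprf

We call the largest $s$ with $c_s\ne0$ the \emph{order} of the law, and say that the order is $0$ if there is none.

\section{Vector NLS on the half-line}\label{half}

\subsection{Classifying integrable boundary conditions}

By a \emph{boundary condition} we mean a requirement $Y(0,t)\in\Lambda$. Here $\Lambda\subset\CC^n\times\CC^n$ is a closed connected smooth submanifold of real dimension $2n$, invariant under $Y\mapsto e^{i\theta}Y$. This covers all self-adjoint conditions, as well as dissipative and nonlinear ones.

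For decaying solutions, $\partial_t\int_0^\infty\rho\,dx=-j(0,t)$. The usual criterion for a law to survive, possibly after adding a boundary term, is that $j$ be a total time derivative along curves in $\Lambda$; see \cite{GZ}. We ask only for a consequence of this.

\begin{definition}
A local conservation law is \emph{compatible} with $\Lambda$ if $\langle j\rangle=0$ for every smooth periodic curve $Y(t)$ in $\Lambda$.
\end{definition}

\begin{proposition}\label{classification}
If one law of order at least three is compatible with $\Lambda$, then $\Lambda$ is given by \eqref{bc} for some $\Pi$ and $\alpha$.
\end{proposition}
\prf Write the law as in Lemma \ref{laws}. Rescaling time shows that the terms of $j$ with a given number of time derivatives have zero mean separately.

\emph{Step 1: the order is even.} Suppose that it is $2\ell+1$, and use the curves $e^{-it}Y_0$ with $Y_0\in\Lambda$. By \eqref{top}, the terms with $\ell+1$ derivatives give $R=0$ on $\Lambda$. The terms with $\ell$ derivatives then give $P=0$, which contradicts $\dim\Lambda=2n$. So the order is $2\ell$ with $\ell\ge2$, and we normalize $c_{2\ell}=1$. If $R=0$ on $\Lambda$, we have \eqref{bc} with $\Pi=0$. We exclude this case from now on.

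\emph{Step 2: $\Lambda$ is linear.} The terms with $\ell$ derivatives give
\[
\langle h_\gamma(Y,\Omega^\ell Y)\rangle=0\,,\qquad h_\gamma(Y,Y')=h(Y,Y')+2\gamma R^\dagger R'\,,\qquad 2\gamma=c_{2\ell-1}\,.
\]
The curves $e^{-it}Y_0$ show that $\gamma$ is real. So $h_\gamma$ is the form $h$ in the variables $(R,P-i\gamma R)$. Replace a $2\pi$-periodic curve $Y$ by $e^{-i\omega t}Y$ with $\omega\in\mathbb Z$, and expand in $\omega$. Since $\ell\ge2$,
\[
\langle h_\gamma(Y,\Omega^rY)\rangle=0\,,\qquad r=0,1,2\,.
\]
For $r=0$, constant curves give $h_\gamma(Y,Y)=0$ on $\Lambda$. Next take $Y=Y_0+\epsilon(a\cos t+b\sin t)+O(\epsilon^2)$ with $a,b$ tangent at $Y_0$. At order $\epsilon^2$, the case $r=1$ gives $\im h_\gamma(a,b)=0$, and the case $r=2$ with $b=0$ gives $h_\gamma(a,a)=0$. Thus $h_\gamma$ vanishes on every tangent space, and on its complex span. That span has complex dimension at most $n$, so it equals the tangent space. Hence $\Lambda$ is a complex submanifold.

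In a holomorphic chart, $h_\gamma(Y(\zeta),Y(\zeta'))$ is antiholomorphic in $\zeta$, holomorphic in $\zeta'$ and zero on the diagonal. It is therefore identically zero. So an open part of $\Lambda$ lies in an isotropic subspace of dimension $n$. By the identity theorem all of $\Lambda$ does. Being open and closed in this subspace, $\Lambda$ equals it. The standard description of such subspaces gives
\[
\Lambda=\{\Pi^\perp R=0\,,\ \Pi P=(H+i\gamma)R\}\,,
\]
with $\Pi\ne0$ an orthogonal projector and $H$ Hermitian on its range. Since $\Lambda$ is linear, the quadratic and quartic parts of $\langle j\rangle$ vanish separately. Below we use curves with $\Pi^\perp P=0$.

\emph{Step 3: $\gamma=0$.} Let $[F]$ be the coefficient of $z^{-1}$ in the expansion of $F$ at infinity, and let $g=(z^2-\omega)^{-1}$ with $\omega\in\RR$. For polynomials $F_0,F_1$,
\be\label{res}
\big[\big(F_0(z^2)+zF_1(z^2)\big)g^{r+1}\big]=F_1^{(r)}(\omega)/r!\,.
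\ee
Take $R=ue^{-i\omega t}$ with $Hu=d\,u$ and $|u|=1$. On this curve the mean flux is $[p(z)\langle j(z)\rangle]$, where $p(z)=u^\dagger Au+\sum c_sz^s$ has degree $2\ell$. With $\theta(z)=(z-\gamma)^2+d^2$, formula \eqref{j24} gives
\[
j^{(2)}=\theta g-1\,,\qquad\langle j^{(4)}\rangle=\lambda(\theta^2g^3-2\theta g^2)\,.
\]
By \eqref{res}, the quadratic condition says that $p\theta=F(z^2)$ for a polynomial $F$ of degree $\ell+1$. The odd part of $p\theta^2$ is then $-2\gamma zF(z^2)$, so the quartic condition reads $\gamma F''(\omega)=0$. Hence $\gamma=0$. It follows that $\theta$ is even, and so $p(z)=q(z^2)$ with $\deg q=\ell$.

\emph{Step 4: $H$ is scalar.} Take $R=ue^{-i\omega t}+u'$ with $u,u'$ in the range of $\Pi$. Now $v=(z+iH)R$ and $w=R^\dagger(z-iH)$. Since $p$ is even, only the part of $\langle j^{(4)}\rangle$ that is odd in $z$ matters. With $g_0=z^{-2}$, put
\[
S=gue^{-i\omega t}+g_0u'\,,\qquad\tilde S=gu^\dagger e^{i\omega t}+g_0u'^\dagger\,.
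\]
Then $\mu_1=(z+iH)S$ and $\tilde w=\tilde S(z-iH)$. So $\tilde w\mu_1$ and $w\mu_1$ are even in $z$, and only the last term of \eqref{j24} has an odd part. This odd part is
\[
-i\lambda z\,\big\langle(\tilde SR)(R^\dagger HS)-(\tilde SHR)(R^\dagger S)\big\rangle=i\lambda z\,(g^2-g_0^2)\,u^\dagger[H,u'u'^\dagger]u\,.
\]
By \eqref{res}, the quartic condition is
\[
\big(q'(\omega)-q'(0)\big)\,u^\dagger[H,u'u'^\dagger]u=0\,.
\]
As $\deg q\ge2$, the matrix $H$ commutes with every $u'u'^\dagger$. Thus $H=2\alpha\Pi$ with $\alpha\in\RR$.
\finprf

In particular, two different finite Robin parameters destroy every local law of order higher than the energy.

\subsection{Integrability}

The converse rests on the diagonal solution of the reflection equation used in \cite{DFR}. Let
\[
B(k)=\frac{k-i\alpha}{k+i\alpha}\,\Pi-\Pi^\perp\,,\qquad\cB(k)=\bma B(k)&0\\0&-1\ema.
\]
Then $\cB(-k)=\cB(k)^{-1}=\cB(k^*)^\dagger$, and $|B(k)|\le3$ for $|k|\ge2|\alpha|$. Condition \eqref{bc} is equivalent to $B(k)v(k)=-v(-k)$ at $x=0$. It also implies $w(-k)B(k)=-w(k)$ and $[B(k),RR^\dagger]=0$. By \eqref{V}, it is therefore equivalent to
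\be\label{sym}
\cB(k)V(0,t,k)=V(0,t,-k)\cB(k)\,.
\ee

\begin{proposition}
Under \eqref{bc}, $j_{2\ell}(0,t)=0$ for every $\ell$. Hence all the integrals $\int_0^\infty\rho_{2\ell}\,dx$ are conserved by smooth, rapidly decaying solutions.
\end{proposition}
\prf By the three relations above, $-B(k)\mu(z)$ solves \eqref{rict} at $x=0$ with $z$ replaced by $-z$. By uniqueness it equals $\mu(-z)$. Hence $w\mu$ is even in $z$, and so is $j(z)$.
\finprf

\subsection{Mirror image construction}

Let $R_0\in L^2(\RR_+)$ and let $m$ be its Weyl function. Fix
\[
\kappa>4\|R_0\|_2^2+2|\alpha|\,,\qquad\cD=\{k:\ |\im k|>\kappa\}\,.
\]
We combine $m$ with its mirror image by setting
\be\label{J}
J(k)=\bma I_n&m(k)\\-\lambda\,m(-k^*)^\dagger B(k)&1\ema\quad(\im k>\kappa)\,,\qquad J(-k)=\cB(k)J(k)\cB(-k)\,.
\ee
By \eqref{mbar}, the first $n$ columns of $J$ for $\im k<-\kappa$ are $\overline N(0,k)\overline N_1(0,k)^{-1}$. Since $|m|\le1/3$ and $|B|\le3$, we have $|\det J-1|\le1/3$. So $J$ and $J^{-1}$ are bounded on $\cD$. The inequality on $\kappa$ is strict, so this and the bounds below extend slightly beyond $\partial\cD$.

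Let $\cH^2(\cD)$ be the direct sum of the matrix Hardy spaces of the two half-planes. For given $x\ge0$ and $t\in\RR$, the inverse problem is:
\begin{quote}
(P) Find $M\in I+\cH^2(\cD)$ such that $M(k)e^{-i\phi\Sigma_3}J(k)^{-1}$ extends from $\cD$ to an entire function of finite order.
\end{quote}
We also define, for $s\in\RR$,
\[
\cK F(s)=\Big(\int_{\RR-i\kappa}-\int_{\RR+i\kappa}\Big)F(k)\,e^{-i\phi\Sigma_3}J(k)^{-1}e^{iks-k^2}\,dk\,.
\]
On the two lines, $|\im\phi|\le\kappa x+4\kappa|t||\re k|$. So by Plancherel's theorem $\cK$ is bounded from $\cH^2(\cD)$ to $L^2(\RR,e^{-2\kappa|s|}ds)$. The same integral with $F=I$ defines an element $\cK I$ of the latter space. Both $\cK$ and $\cK I$ are explicit in $m$, $x$ and $t$. We can now state our main result.

\begin{proposition}\label{main}
Let $\lambda=\pm1$, let $\Pi$ and $\alpha$ be arbitrary, and let $R_0\in L^2(\RR_+)$. For all $x\ge0$ and $t\in\RR$, problem {\rm(P)} has exactly one solution $M$. The function $M-I$ is also the only solution in $\cH^2(\cD)$ of the linear integral equation $\cK F=-\cK I$, and
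\be\label{formula}
M=I-\lim_{\epsilon\downarrow0}\,(\epsilon+\cK^*\cK)^{-1}\cK^*(\cK I)\,,
\ee
with convergence in $\cH^2(\cD)$. For every $t$, the solution of \eqref{vnls}, \eqref{bc} is
\be\label{recon}
R(x,t)=-\lim_{\eta\to+\infty}2\eta\,M_{12}(x,t,i\eta)\,.
\ee
The limit holds in $L^2(\RR_+)$ and at every Lebesgue point of $R(\cdot,t)$.
\end{proposition}
\prf We use the Phragm\'en-Lindel\"of principle in the following form. An entire function that is $O(e^{C|k|^p})$ in a subdomain of a horizontal strip, for some $p$, is bounded there by its supremum on the boundary.

\emph{Step 1: regular solutions.} Define $\Phi(x,t,k)$ by integrating $\Phi_t=V\Phi$ along $x=0$ from $\Phi(0,0,k)=I$, and then $\Phi_x=U\Phi$ at fixed $t$. It is entire of order at most two in $k$, and $\det\Phi=e^{-i(n-1)\phi}$. Put $M=\Phi Je^{i\phi\Sigma_3}$. It has three properties.
\begin{itemize}
\item[(a)] For $\im k>\kappa$, its last column is $N(x,t,k)/N_2(0,0,k)$. For $\im k<-\kappa$, its first $n$ columns are $\overline N(x,t,k)\overline N_1(0,0,k)^{-1}$.
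\item[(b)] $M(0,t,-k)=\cB(k)M(0,t,k)\cB(-k)$.
\item[(c)] $M_x+ik[\Sigma_3,M]=QM$.
\end{itemize}
Property (a) follows from Lemma \ref{time}, and (c) is the $x$-equation. For (b), note that \eqref{sym} gives $\Phi(0,t,-k)=\cB(k)\Phi(0,t,k)\cB(-k)$. The matrix $J$ has the same symmetry, and $\phi$ is even in $k$ at $x=0$.

These properties determine $M$ from $R_0$ and $R(\cdot,t)$ alone. Indeed, (a) and (b) give the remaining columns at $x=0$. For those columns, (c) is the system of Lemma \ref{volterra} with $x_0=0$, with $k$ reversed in the lower half-plane. Since $\|R(\cdot,t)\|_2=\|R_0\|_2$ and $B^{\pm1}$ is bounded, that lemma shows that $M-I$ is bounded in $\cH^2(\cD)$ and in $\cH^\infty(\cD)$. The bounds depend only on $\kappa$.

\emph{Step 2: existence for $L^2$ data.} For an arbitrary solution, \emph{define} $M$ by (a), (b), (c) in the way just described. It obeys the same bounds. Choose data $R_0^{(j)}\in C_c^\infty(0,\infty)$ with $R_0^{(j)}\to R_0$ in $L^2$ and $\|R_0^{(j)}\|_2\le\|R_0\|_2$. The corresponding solutions are regular and converge in $L^2$ at time $t$. By Lemma \ref{volterra}, $M_j\to M$ and $J_j\to J$ on $\cD$.

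On $\overline\cD$ we have $\Phi_j=M_je^{-i\phi\Sigma_3}J_j^{-1}$, so $|\Phi_j|\le Ce^{|\im\phi|}$ with $C$ independent of $j$. Hence $e^{-k^2/2}\Phi_j$ is bounded on $\partial\cD$, uniformly in $j$. Each $\Phi_j$ has finite order, so the same bound holds in the strip $|\im k|\le\kappa$. By Vitali's theorem, $\Phi_j$ converges to an entire function $\Phi$ of order at most two. This function extends $Me^{-i\phi\Sigma_3}J^{-1}$, and $e^{-k^2/2}\Phi$ is bounded in the strip. Thus $M$ solves (P), and Cauchy's theorem gives $\cK(M-I)=-\cK I$. The identity $\det\Phi=e^{-i(n-1)\phi}$ passes to the limit. So $\Phi^{-1}$ has finite order, $\det M=\det J$, and $M^{-1}$ is bounded on $\cD$.

\emph{Step 3: uniqueness.} Let $F\in\cH^2(\cD)$. Suppose that $Fe^{-i\phi\Sigma_3}J^{-1}$ extends to an entire function $\Xi$ that is $O(e^{C|k|^p})$ for $|\im k|\le\kappa+1$. The entire function $\Xi\Phi^{-1}$ equals $FM^{-1}$ on $\cD$. It is therefore bounded for $|\im k|\ge\kappa+1$, and it tends to $0$ as $k\to i\infty$. By the Phragm\'en-Lindel\"of principle it is bounded everywhere, so it vanishes. Hence $F=0$. This applies to the difference of two solutions of (P).

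\emph{Step 4: $\cK$ is injective.} Let $\cK F=0$ and put $f=Fe^{-i\phi\Sigma_3}J^{-1}e^{-k^2}$. By Cauchy's theorem, $\hat f(s)=\int_{\RR\pm i\eta}f(k)e^{iks}\,dk$ does not depend on $\eta\ge\kappa$. By assumption it does not depend on the sign either. Hence $|\hat f(s)|\le C_\eta e^{-\eta|s|}$ for every $\eta\ge\kappa$. The function $\frac1{2\pi}\int\hat f(s)e^{-iks}\,ds$ is therefore entire and bounded in every horizontal strip. By Fourier inversion it equals $f$ on $\cD$. Step 3 gives $F=0$.

By the spectral theorem, $(\epsilon+\cK^*\cK)^{-1}\cK^*\cK$ now converges strongly to the identity (Tikhonov regularization). Applying this to $M-I$ gives \eqref{formula}.

\emph{Step 5: reconstruction.} By Lemma \ref{volterra}, $N_2(x,t,i\eta)=1+O(1/\eta)$ uniformly in $x$ and $t$. So (a) and \eqref{N} give
\[
-2\eta M_{12}(x,t,i\eta)=2\eta\int_x^\infty e^{-2\eta(y-x)}R(y,t)\big(1+O(1/\eta)\big)\,dy\,.
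\]
The kernel is an approximate identity, and \eqref{recon} follows.
\finprf

The columns of $M$ play the role of the Jost functions of the extended potential in \cite{CZ}, and $\det J$ that of $\det a$. All eigenvalues and spectral singularities lie in the strip, whatever their number and multiplicity, so no norming constants appear. No extension of $R$ to $x<0$ is made. This matters for $\lambda=1$, where the B\"acklund extension can be singular; see the discussion in \cite{LL}.

\subsection{Data of finite energy}\label{energy}

For general $L^2$ data, the exponentials in (P) are unbounded on the contour. One derivative is enough to remove this growth, still without any weight. For $c>0$ let $\cD_c=\{k:\ |k|\,|\im k|>c\}$.

\begin{proposition}\label{rhp}
Let $R_0\in H^1(\RR_+)$ with $\Pi^\perp R_0(0)=0$, and let $c$ be large in terms of $\|R_0\|_{H^1}$ and $\alpha$. Then $J$ continues analytically to $\overline{\cD_c}$, and for each $x\ge0$ and $t\in\RR$,
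\[
G=e^{-i\phi\Sigma_3}Je^{i\phi\Sigma_3}=I+O(|k|^{-1/2})\quad\text{on }\partial\cD_c\,.
\]
There is exactly one bounded matrix function $X$, analytic off $\partial\cD_c$ and continuous up to it from each side, such that
\[
X_{\rm out}=X_{\rm in}\,G\ \text{ on }\partial\cD_c\,,\qquad X\to I\ \text{ as }k\to i\infty\,.
\]
Here ``out'' denotes the limit from $\cD_c$. Formula \eqref{recon} holds with $X$ in place of $M$.
\end{proposition}
\prf By the Appendix, $\nu=\sup_t\|R(\cdot,t)\|_{H^1}$ is bounded in terms of $\|R_0\|_{H^1}$ and $\alpha$. Also $\|R\|_\infty\le\nu$. Let $\eta=\im k>0$. Integrating by parts in \eqref{N},
\[
N_1=\frac1{2ik}\Big(RN_2+\int_x^\infty e^{2ik(y-x)}\big(R_yN_2+\lambda RR^\dagger N_1\big)\,dy\Big)\,.
\]
With $K=\nu\|N_2\|_\infty+\nu^2\|N_1\|_2$, which is finite, we obtain
\[
\|N_1\|_2\le\frac{\nu\|N_2\|_\infty}{2|k|}+\frac K{4|k|\eta}\,,\quad
\|N_1\|_\infty\le\frac{\nu\|N_2\|_\infty}{2|k|}+\frac K{4|k|\sqrt\eta}\,,\quad
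\|N_2-1\|_\infty\le\nu\|N_1\|_2\,.
\]
On $\overline{\cD_c}$ we have $|k|\eta\ge c$ and $|k|\ge\sqrt c$. For large $c$ these bounds give $|N_2-1|\le1/2$ and $|N_1|\le C_\nu c^{-1/4}|k|^{-1/2}$. The same holds for $\overline N_1-I_n$ and $\overline N_2$. So $J$ is analytic on $\overline{\cD_c}$, with $J=I+O(|k|^{-1/2})$ and $|\det J-1|\le1/2$. Off $\cD_c$ we have $|\im\phi|\le x\sqrt c+4c|t|$, which proves the claim on $G$.

Let $X=\Phi Je^{i\phi\Sigma_3}$ on $\cD_c$ and $X=\Phi e^{i\phi\Sigma_3}$ elsewhere. The jump relation and the normalization are clear. Properties (a), (b), (c) hold on $\cD_c$ by analytic continuation. The columns in (a) are bounded there by the estimates above. The others are bounded at $x=0$ by (b), and then at each fixed $x$ by (c) and Gronwall's inequality. Hence $\Phi$ is bounded on $\partial\cD_c$, and off $\cD_c$ by the Phragm\'en-Lindel\"of principle. So $X$ is bounded. Its determinant is $\det J$ or $1$, so $X^{-1}$ is bounded too. If $\tilde X$ is another solution, then $\tilde XX^{-1}$ is entire and bounded, and it equals $I$.
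\finprf

\section{Soliton reflection}\label{solitons}

We illustrate the conditions \eqref{bc} for $\lambda=-1$, extending the dressing constructions of \cite{CZ2,ZZ} to arbitrary $\Pi$ and $\alpha$. Take distinct $k_1,\dots,k_L$ in the open first quadrant and nonzero $u_1,\dots,u_L\in\CC^{n+1}$. Add the mirror data $k_{L+j}=-k_j$ and $u_{L+j}=\cB(k_j)u_j$. Put $\psi_j=e^{-i\phi(k_j)\Sigma_3}u_j$, $D_0=I$ and
\[
D_j(k)=\Big(I+\frac{k_j^*-k_j}{k-k_j^*}\,\pi_j\Big)D_{j-1}(k)\,,
\]
where $\pi_j$ is the orthogonal projector onto $D_{j-1}(k_j)\psi_j$. Write $D=D_{2L}$. By the dressing method \cite{ZS}, $De^{-i\phi\Sigma_3}$ solves the Lax pair of the smooth solution
\[
R=4\sum_{j=1}^{2L}(\im k_j)\,(\pi_j)_{12}\,.
\]

\begin{proposition}
This solution satisfies \eqref{bc}.
\end{proposition}
\prf At $x=0$, let $Z(k)=D(-k)\cB(k)D(k)^{-1}$. At $k_j$, the matrix $D^{-1}$ has a simple pole whose residue has range $\CC\psi_j$. Now $\cB(k_j)\psi_j=\psi_{j\pm L}$, which is annihilated by $D(-k_j)$. So $Z$ is regular at $k_j$. From $D(k)^{-1}=D(k^*)^\dagger$ we get $Z(k)=Z(-k^*)^\dagger$, so $Z$ is also regular at $-k_j^*$. Thus $(k+i\alpha)Z(k)$ is a polynomial of degree one. It has the same leading coefficient as $(k+i\alpha)\cB(k)$, and the same value $-i\alpha I$ at $k=0$. Hence $Z=\cB$. Differentiating $D(-k)\cB(k)=\cB(k)D(k)$ in $t$ gives \eqref{sym}.
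\finprf

Let $L=1$, $k_1=\xi+i\eta$ and $u_1=(\beta,1)^t$ with $\beta\ne0$. As $t\to-\infty$ along $x=-4\xi t$, the vector $\psi_2$ aligns with the last basis vector, and the incoming soliton has polarization $\beta$. As $t\to+\infty$ along $x=4\xi t$, the vector $\psi_1$ aligns with $(\beta,0)^t$. Computing $D_1(-k_1)\psi_2$, we find that the outgoing polarization is proportional to
\[
\Big(I_n+\frac{i\eta}{\xi}\,\frac{\beta\beta^\dagger}{|\beta|^2}\Big)B(k_1)\,\beta\,.
\]
Suppose that $\alpha\ne0$ and $0\ne\Pi\ne I_n$. Then $B(k_1)$ tends to $-I_n$ as $k_1\to0$ and to $\Pi-\Pi^\perp$ as $k_1\to\infty$. So slow, wide solitons keep their polarization, while fast ones see a Neumann/Dirichlet boundary. Neither class of \cite{CZ} shows this crossover.

\section{Conclusions}\label{conclusions}

A phase-invariant first order boundary condition for VNLS either has the form \eqref{bc} or admits no local conservation law of order higher than the energy. In the first case the problem is solved by linear means for every $L^2$ datum. This corrects and proves the expectation in the appendix of \cite{CZ}, and it gives a reconstruction formula free of the decay and spectral hypotheses made there.

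The classification concerns polynomial local laws, and it does not cover conditions with time derivatives such as those in \cite{Xia}. For data that are only in $L^2$, our integral equation is of the first kind, and we give no rate of convergence in \eqref{formula}. We have not characterized the functions $m$ that arise from $L^2$ data, nor studied large times. Proposition \ref{rhp} seems a natural starting point for the latter question.

\section*{Appendix: Well-posedness}

The facts used above are standard, and we recall why they hold for \eqref{bc}. In a basis adapted to $\Pi$, the operator $\mathcal L=-\partial_x^2$ with conditions \eqref{bc} is a direct sum of scalar self-adjoint operators. Let $G_t(x)=(4\pi it)^{-1/2}e^{ix^2/4t}$. The kernel of $e^{-it\mathcal L}$ is $G_t(x-y)-G_t(x+y)$ for a Dirichlet component. For a Robin component it is
\[
G_t(x-y)+G_t(x+y)-4|\alpha|\int_0^\infty e^{-2|\alpha|s}G_t(x+y+s\operatorname{sgn}\alpha)\,ds\,,
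\]
plus $4|\alpha|e^{4i\alpha^2t-2|\alpha|(x+y)}$ if $\alpha<0$. These kernels are $O(|t|^{-1/2})$ for bounded $t$, so the Strichartz estimates hold locally in time. We also have
\[
\big\||R|^2R\big\|_{L^1([0,T],L^2)}\le T^{1/2}\|R\|_{L^4L^\infty}^2\|R\|_{L^\infty L^2}\,.
\]
Tsutsumi's argument \cite{Tsu,Caz} uses nothing else. For each $R_0\in L^2$ it gives a unique solution in $C(\RR,L^2)\cap L^4_{\rm loc}(\RR,L^\infty)$ of
\[
R(t)=e^{-it\mathcal L}R_0-2i\lambda\int_0^te^{-i(t-s)\mathcal L}|R|^2R(s)\,ds\,.
\]
This solution conserves $\|R\|_2$ and depends continuously on $R_0$, locally uniformly in time.

The nonlinearity is locally Lipschitz on the form domain $\{R\in H^1:\ \Pi^\perp R(0)=0\}$. For data in this space, the energy $\int(|R_x|^2+\lambda|R|^4)\,dx+2\alpha|R(0)|^2$ is conserved \cite{Caz}. Together with the mass and the inequality $\|R\|_\infty^2\le2\|R\|_2\|R_x\|_2$, it bounds $\|R(t)\|_{H^1}$ uniformly in $t$.

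Finally, let $R_0$ be in the domain of $\mathcal L$. Then $R$ is bounded, and Gronwall's inequality gives
\[
\|R(t+\tau)-R(t)\|_2\le e^{C|t|}\|R(\tau)-R_0\|_2=O(\tau)\,.
\]
So $|R|^2R$ is locally Lipschitz in time with values in $L^2$. The linear theory then shows that $R$ is regular and stays in the domain of $\mathcal L$.

\begin{thebibliography}{99}
\bibitem{Man} S. V. Manakov, \emph{On the theory of two-dimensional stationary self-focusing of electromagnetic waves}, Sov. Phys. JETP 38 (1974) 248.
\bibitem{Skl} E. K. Sklyanin, \emph{Boundary conditions for integrable equations}, Funct. Anal. Appl. 21 (1987) 164.
\bibitem{BT} R. F. Bikbaev, V. O. Tarasov, \emph{Initial-boundary value problem for the nonlinear Schr\"odinger equation}, J. Phys. A 24 (1991) 2507.
\bibitem{BH} G. Biondini, G. Hwang, \emph{Solitons, boundary value problems and a nonlinear method of images}, J. Phys. A 42 (2009) 205207.
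\bibitem{Fok} A. S. Fokas, \emph{A Unified Approach to Boundary Value Problems}, SIAM, 2008.
\bibitem{CZ} V. Caudrelier, Q. C. Zhang, \emph{Vector nonlinear Schr\"odinger equation on the half-line}, J. Phys. A 45 (2012) 105201, arXiv:1110.2990.
\bibitem{CZ2} V. Caudrelier, Q. C. Zhang, \emph{Yang-Baxter and reflection maps from vector solitons with a boundary}, Nonlinearity 27 (2014) 1081.
\bibitem{ZZ} C. Zhang, D.-J. Zhang, \emph{Vector NLS solitons interacting with a boundary}, arXiv:1903.01791.
\bibitem{GLZ} X. Geng, H. Liu, J. Zhu, \emph{Initial-boundary value problems for the coupled nonlinear Schr\"odinger equation on the half-line}, Stud. Appl. Math. 135 (2015) 310.
\bibitem{HS} I. T. Habibullin, S. I. Svinolupov, \emph{Integrable boundary value problems for the multicomponent Schr\"odinger equations}, Physica D 87 (1995) 134.
\bibitem{Xia} B. Xia, \emph{A type I defect and new integrable boundary conditions for the coupled nonlinear Schr\"odinger equation}, arXiv:2107.13849.
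\bibitem{DFR} A. Doikou, D. Fioravanti, F. Ravanini, \emph{The generalized non-linear Schr\"odinger model on the interval}, Nucl. Phys. B 790 (2008) 465, arXiv:0706.1515.
\bibitem{DP} P. Deift, J. Park, \emph{Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data}, Int. Math. Res. Not. (2011) 5505.
\bibitem{IS} A. Its, D. Shepelsky, \emph{Initial boundary value problem for the focusing NLS equation with Robin boundary condition: half-line approach}, arXiv:1201.5948.
\bibitem{LL} J. M. Lee, J. Lenells, \emph{The Robin problem for the nonlinear Schr\"odinger equation on the half-line}, arXiv:2111.02629.
\bibitem{Zhou} X. Zhou, \emph{Direct and inverse scattering transforms with arbitrary spectral singularities}, Comm. Pure Appl. Math. 42 (1989) 895.
\bibitem{BM} D. Bilman, P. D. Miller, \emph{A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation}, Comm. Pure Appl. Math. 72 (2019) 1722.
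\bibitem{SSR} A. L. Sakhnovich, L. A. Sakhnovich, I. Ya. Roitberg, \emph{Inverse Problems and Nonlinear Evolution Equations}, De Gruyter, 2013.
\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu, S. Zhang, \emph{Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions}, arXiv:2609.23324.
\bibitem{ZSch} V. E. Zakharov, E. I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D 1 (1980) 192.
\bibitem{GZ} S. Ghoshal, A. Zamolodchikov, \emph{Boundary S matrix and boundary state in two-dimensional integrable quantum field theory}, Int. J. Mod. Phys. A 9 (1994) 3841.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, \emph{Integration of nonlinear equations of mathematical physics by the method of inverse scattering II}, Funct. Anal. Appl. 13 (1979) 166.
\bibitem{Tsu} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987) 115.
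\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\end{thebibliography}

\end{document}
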